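\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\adot}{{a_\bullet}}
\newcommand{\Edot}{E_{\bullet}}
\newcommand{\Fdot}{F_{\bullet}}
\newcommand{\ck}{{\lceil k\rceil}}
\newcommand{\demph}[1]{{\sl #1}}

\title[The lifted formulation is a complete intersection]{A short proof that the lifted formulation\\
of a Schubert variety is a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Hein and Sottile formulated membership in a Schubert variety as a complete intersection of bilinear
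 equations by adding lifting variables.
 We give a short proof of their theorem.
 A matching of equations with variables replaces their dimension count, and a direct sum decomposition
 replaces their recursive construction of the lift.
 The same decomposition shows that the Jacobian of the equations has full rank at every solution.
\end{abstract}

\maketitle

Let $E$ and $F$ be subspaces of $\C^n$ and let $L$ be a complement to $E\cap F$ in $E$.
Any vector of $E$ may be moved into $F$ by adding to it a unique vector of $L$.
Conversely, if $L$ is any subspace of $E$ and every vector of $E$ may be moved into $F$ in this way, then
$\dim(E\cap F)\geq\dim E-\dim L$.
Thus a rank condition may be traded for a splitting of $E$.

This observation explains the lifted formulation of Hein and Sottile~\cite{HS}, which describes a Schubert
variety in a flag manifold by bilinear equations in local coordinates and some additional variables.
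Their main theorem~\cite[Thm.~2.6]{HS} is that this formulation is a complete intersection, meaning
that the variables outnumber the equations by the dimension of the Schubert variety.
It rests upon a lemma~\cite[Lem.~2.1]{HS} on the existence and uniqueness of values for the additional
variables.
We prove both, for every flag manifold and over any field, from the definitions and the dimension of a
Schubert variety.
We also show that the solutions form a smooth scheme of the expected dimension, so that there are
no excess components.

The interest in such formulations is that they turn Schubert problems into square systems, whose
numerical solutions may be certified by Smale's $\alpha$-theory~\cite{Smale}.
The lifted formulation was preceded by the primal-dual formulation of Hauenstein, Hein, and
Sottile~\cite{HHS}, which typically needs more variables.
Pak and Robichaux~\cite{PR} later gave lifted formulations in the other classical types, with an
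alternative construction in an appendix written with Speyer, in order to study the complexity of
deciding whether a Schubert coefficient vanishes.
The only earlier proof of the theorem that we know is the one in~\cite{HS}.

In Section~\ref{S:formulation} we recall the lifted formulation.
In Section~\ref{S:proof} we prove the theorem, and then apply the proof to Schubert problems and to the
reduced lifted formulation.
In Section~\ref{S:compare} we compare our argument with the original one.

%
\section{Lifted formulation of Schubert varieties}\label{S:formulation}

The definitions in this section are those of~\cite{HS}.
We write $\C$ for the ground field, but it plays no role before Subsection~\ref{SS:problems}.

\subsection{Schubert varieties}
Let $\adot\colon a_1<\dotsb<a_s<n$ be positive integers, and set $a_0:=0$, $a_{s+1}:=n$, and $m:=a_s$.
The intervals $(a_{j-1},a_j]$ partition $\{1,\dotsc,n\}$ into \demph{blocks}.
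Write $\ck$ for the largest element of the block containing $k$.
The flag manifold $\Fl(\adot;n)$ consists of the flags
$\Edot\colon E_{a_1}\subset\dotsb\subset E_{a_s}\subset\C^n$ with $\dim E_a=a$.
We set $E_0:=0$.

Let $W^\adot$ be the set of permutations of $\{1,\dotsc,n\}$ that increase on each block.
Fix $w\in W^\adot$ and a complete flag $\Fdot\colon 0=F_0\subset\dotsb\subset F_n=\C^n$.
The \demph{Schubert variety} $X_w\Fdot$ is the set of flags $\Edot$ with
\begin{equation}\label{Eq:rank}
   \dim(E_a\cap F_t)\ \geq\ r(a,t)\ :=\ \#\{k\leq a\mid w(k)\leq t\}
\end{equation}
for all $a\in\adot$ and $0\leq t\leq n$.
The \demph{Schubert cell} $X^\circ_w\Fdot$ is the dense subset where these are all equalities.
The Schubert variety is irreducible and its dimension is the number $\ell(w)$ of inversions of
$w$~\cite[Ch.~10]{Fulton}.
Write $|w|$ for its codimension.
As $w$ increases on blocks, its inversions are the pairs $(k,i)$ with $k\leq m$, $i>\ck$, and $w(i)<w(k)$.

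\subsection{The lifted equations}
A \demph{frame} is an $n\times m$ matrix $x$ with independent columns $e_1,\dotsc,e_m$.
It determines the flag $\Edot(x)$ with $E_a=\langle e_1,\dotsc,e_a\rangle$.
Given a basis $b_1,\dotsc,b_n$ of $\C^n$, the frames
\begin{equation}\label{Eq:chart}
   e_k\ =\ b_k\ +\ \sum_{i>\ck} x_{i,k}\,b_i\qquad (k=1,\dotsc,m)
\end{equation}
form \demph{Stiefel coordinates} $\calX$ on a dense open subset of $\Fl(\adot;n)$.

Introduce \demph{lifting variables} $\alpha=(\alpha_{k,i})$ and the vectors
\begin{equation}\label{Eq:g}
   g_k\ :=\ e_k\ +\ \sum_{\substack{i\leq\ck\\ w(i)>w(k)}}\alpha_{k,i}\,e_i\qquad (k=1,\dotsc,m)\,.
\end{equation}
The \demph{lifted formulation} for membership in $X_w\Fdot$ asks that $g_k\in F_{w(k)}$ for each $k$.
If $f_1,\dotsc,f_n$ are linear forms such that $f_{t+1},\dotsc,f_n$ define $F_t$ for each $t$, then its
equations are
\begin{equation}\label{Eq:lifted}
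   f_{w(i)}(g_k)\ =\ 0\qquad\mbox{for all $k\leq m$ and $i\leq n$ with $w(i)>w(k)$}\,.
\end{equation}
These are bilinear in $x$ and $\alpha$.
When $(x,\alpha)$ is a solution, call $\alpha$ a \demph{lift} of $x$.

A frame $x$ gives two flags in each quotient $E_{a_j}/E_{a_{j-1}}$, for $j=1,\dotsc,s$.
One consists of the images of the subspaces $E_{a_j}\cap F_t$.
The other consists of the images of the spans $\langle e_k,\dotsc,e_{a_j}\rangle$ of final segments of the
$j$th block.
The frame is in \demph{$\adot$-general position} with $\Fdot$ if these two flags are opposite for every $j$,
that is, if subspaces of complementary dimension, one from each, meet only in $0$.

%
\section{The lifted formulation is a complete intersection}\label{S:proof}

\subsection{Splitting a flag}
Given a frame $x$ with flag $\Edot=\Edot(x)$, for $a\in\adot$ and $0\leq t\leq n$ define
\[
   L_{a,t}\ :=\ \langle\, e_i\mid i\leq a\mbox{ and }w(i)>t\,\rangle\,,
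   \qquad\mbox{so that}\qquad \dim L_{a,t}\ =\ a-r(a,t)\,.
\]
Write $L_k:=L_{\ck,w(k)}$.
The sum in~\eqref{Eq:g} is an arbitrary vector of $L_k$, so a lift is a choice, for each $k$, of a vector in
$L_k$ which moves $e_k$ into $F_{w(k)}$.

\begin{lemma}\label{L:split}
 Let $a\in\adot$ and $0\leq t\leq n$.
 \begin{enumerate}
  \item[(a)] If $x$ has a lift, then $E_a=L_{a,t}+(E_a\cap F_t)$.
  \item[(b)] If $\Edot\in X^\circ_w\Fdot$ and $x$ is in $\adot$-general position with $\Fdot$, then
             $E_a=L_{a,t}\oplus(E_a\cap F_t)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (a) When the indices are ordered by their values under $w$, the substitution~\eqref{Eq:g} is
 unitriangular, so $g_1,\dotsc,g_a$ is a basis of $E_a$.
 Those $g_k$ with $w(k)>t$ lie in $L_{a,t}$ and the others lie in $F_t$.

 (b) The dimensions of the summands add to $a$, so it suffices to show that $L_{a,t}\cap F_t=0$.
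 Suppose that $v$ is a nonzero vector in this intersection, and take $j$ minimal with $v\in E_{a_j}$.
 The image of $v$ in $E_{a_j}/E_{a_{j-1}}$ is nonzero and lies in the images of both $L_{a_j,t}$ and
 $E_{a_j}\cap F_t$.
 The first is spanned by the $e_i$ in the $j$th block with $w(i)>t$, which are a final segment of that block.
 The second has the complementary dimension $r(a_j,t)-r(a_{j-1},t)$.
 This contradicts general position.
\end{proof}

\subsection{Equations and variables}
Statements (1) and (2) below contain Theorem~2.6 and Lemma~2.1 of~\cite{HS}, respectively.
Statement (3) goes beyond them.

\begin{theorem}\label{T:main}
 For any $w\in W^\adot$ and any complete flag $\Fdot$, the lifted formulation for membership in $X_w\Fdot$
 is a complete intersection.
 More precisely:
 \begin{enumerate}
  \item The number of variables minus the number of equations is $\dim X_w\Fdot$.
  \item If a frame $x$ has a lift, then $\Edot(x)\in X_w\Fdot$.
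        If $x$ is in $\adot$-general position with $\Fdot$, then $\Edot(x)\in X^\circ_w\Fdot$ if and only
        if $x$ has a lift with $g_k\notin F_{w(k)-1}$ for all $k$, and in that case $x$ has no other lift.
  \item The Jacobian of the equations~\eqref{Eq:lifted} has full rank at every solution.
        Hence the scheme they define is smooth and each of its components has dimension $\dim X_w\Fdot$.
 \end{enumerate}
\end{theorem}

We illustrate the proof of (1) before giving it.

\begin{example}
 Let $w=3\,25\,14$ on $\Fl(1,3;5)$.
 Then $g_1=e_1$, $g_2=e_2+\alpha_{2,1}e_1+\alpha_{2,3}e_3$, and $g_3=e_3$.
 Place the variables $x_{i,k}$ and $\alpha_{k,i}$ in row $i$ and column $k$ of an array, and draw a box at
 each position with $w(i)>w(k)$.
 \[
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{c|ccc}
    w(i)& k=1 & k=2 & k=3\\\hline
    3 & \cdot            & \boxed{\alpha_{2,1}} & \cdot  \\
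    2 & x_{2,1}          & \cdot                & \cdot  \\
    5 & \boxed{x_{3,1}}  & \boxed{\alpha_{2,3}} & \cdot  \\
    1 & x_{4,1}          & x_{4,2}              & x_{4,3}\\
    4 & \boxed{x_{5,1}}  & \boxed{x_{5,2}}      & x_{5,3}
  \end{array}
 \]
 The boxes index the equations~\eqref{Eq:lifted}, and each holds one variable.
 The five variables outside the boxes sit at the five inversions of $w$.
 \hfill$\diamond$
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 (1) Match the equation $f_{w(i)}(g_k)=0$ with the variable $\alpha_{k,i}$ if $i\leq\ck$, and with the
 variable $x_{i,k}$ if $i>\ck$.
 The unmatched variables are the $x_{i,k}$ with $w(i)<w(k)$, one for each inversion of $w$.

 (2) If $x$ has a lift, then Lemma~\ref{L:split}(a) gives $\dim(E_a\cap F_t)\geq a-\dim L_{a,t}=r(a,t)$,
 which is~\eqref{Eq:rank}.
 If also $g_k\notin F_{w(k)-1}$ for all $k$, then no nontrivial combination of the $g_k$ with $w(k)>t$ lies in
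 $F_t$, and so equality holds.

 Conversely, let $\Edot(x)\in X^\circ_w\Fdot$ with $x$ in $\adot$-general position.
 By Lemma~\ref{L:split}(b), $E_\ck=L_k\oplus(E_\ck\cap F_{w(k)})$, so exactly one vector of $L_k$ moves $e_k$
 into $F_{w(k)}$.
 The resulting $g_k$ is a nonzero vector of $L_{\ck,w(k)-1}$, so by the same lemma it is not in $F_{w(k)-1}$.

 (3) View the space $M$ of $n\times m$ matrices as a product over the columns, and consider its subspaces
 \[
    V:=\prod_k F_{w(k)}\,,\quad K:=\prod_k E_\ck\,,\quad L:=\prod_k L_k\,,\quad
    T:=\prod_k\langle b_i\mid i>\ck\rangle\,.
 \]
 Write~\eqref{Eq:g} as $g=xA$, where $A$ is an invertible $m\times m$ matrix depending on $\alpha$.
 The equations say that $xA$ vanishes in $M/V$.
 Varying $x$ and varying $\alpha$ contribute $TA$ and $L$ to the image of the derivative of $xA$, so we must
 show that $TA+L+V=M$ at a solution.
 Now $T+K=M$ by~\eqref{Eq:chart}, $KA=K$ as $A$ is block upper triangular, and $K\subset L+V$ by
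 Lemma~\ref{L:split}(a).
 Thus
 \[
    TA+L+V\ \supset\ TA+KA\ =\ MA\ =\ M\,.
 \]
 The last assertion follows from (1) and the Jacobian criterion.
\end{proof}

\begin{remark}\label{R:coordinates}
 The choice~\eqref{Eq:chart} of coordinates is not essential.
 Statement (1) depends only on the number of coordinates, and (2) concerns an arbitrary frame.
 The Jacobian has full rank for any smooth family of frames whose tangent spaces $T$ satisfy $T+K=M$.
 As $K$ is the tangent space to the fiber of $x\mapsto\Edot(x)$, this includes all local coordinates on
 $\Fl(\adot;n)$, as well as the family of all frames.
 \hfill$\diamond$
\end{remark}

\subsection{Schubert problems}\label{SS:problems}
Let $w_1,\dotsc,w_q\in W^\adot$ satisfy $|w_1|+\dotsb+|w_q|=\dim\Fl(\adot;n)$, and consider the intersection
\begin{equation}\label{Eq:problem}
   X_{w_1}\Fdot^1\,\cap\,X_{w_2}\Fdot^2\,\cap\,\dotsb\,\cap\,X_{w_q}\Fdot^q\,.
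\end{equation}
Frames in echelon form give an affine space $\calX_{w_1}$ mapping isomorphically onto the cell
$X^\circ_{w_1}\Fdot^1$~\cite[Ch.~10]{Fulton}.
The lifted formulation of~\eqref{Eq:problem} takes $x\in\calX_{w_1}$ and imposes~\eqref{Eq:lifted} for each of
$w_2,\dotsc,w_q$, with separate lifting variables.
The following contains~\cite[Cor.~2.8]{HS}.

\begin{corollary}\label{C:square}
 The lifted formulation of~\eqref{Eq:problem} is a square system.
 If $\Fdot^2,\dotsc,\Fdot^q$ are general, then its solutions are nonsingular and are in bijection with the
 points of~\eqref{Eq:problem}.
\end{corollary}

We use Kleiman's theorem~\cite[Thm.~2]{Kl} in the following form.
Suppose that a connected algebraic group acts transitively on a variety $S$, and that $Y_1,\dotsc,Y_q$ are
equidimensional varieties mapping to $S$.
After general translations of $Y_2,\dotsc,Y_q$, the fiber product $Y_1\times_S\dotsb\times_S Y_q$ is empty or
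has pure dimension $\dim Y_1-\sum_{p\geq2}(\dim S-\dim Y_p)$.
In characteristic zero, it is smooth if every $Y_p$ is smooth.

\begin{proof}
 By Theorem~\ref{T:main}(1), each $w_p$ with $p\geq2$ contributes $|w_p|$ more equations than lifting
 variables, and these numbers add to $\ell(w_1)=\dim\calX_{w_1}$.
 So the system is square.

 Let $S$ be the variety of all frames, on which $GL_n$ acts transitively.
 The frames of flags in $X_{w_p}\Fdot^p$ form an irreducible subvariety $S_p$ of codimension $|w_p|$.
 Call a frame in $S_p$ \demph{good} if, for $w=w_p$ and $\Fdot=\Fdot^p$, we have $L_{a,t}\cap F_t=0$ for all
 $a,t$.
 By~\eqref{Eq:rank}, a good frame has the splitting of Lemma~\ref{L:split}(b), and so it has a unique lift.
 Goodness is an open condition, and it holds when $e_k\in F_{w(k)}\smallsetminus F_{w(k)-1}$ for all $k$.
 Thus the other frames of $S_p$ have codimension exceeding $|w_p|$ in $S$.
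 By Kleiman's theorem, applied to $\Fl(\adot;n)$ and then to $S$, every point of~\eqref{Eq:problem} lies in
 $X^\circ_{w_1}\Fdot^1$, and its frame in $\calX_{w_1}$ is good for each $p\geq2$.
 Together with Theorem~\ref{T:main}(2), this gives the bijection.

 Let $Y_p$ be the scheme of pairs $(x,\alpha)$ with $x\in S$ that satisfy~\eqref{Eq:lifted} for $w_p$ and
 $\Fdot^p$.
 By Remark~\ref{R:coordinates}, it is smooth of pure dimension $\dim S-|w_p|$.
 Our system defines $\calX_{w_1}\times_S Y_2\times_S\dotsb\times_S Y_q$, which is smooth and finite by
 Kleiman's theorem.
\end{proof}

Over an algebraically closed field of positive characteristic, this proof gives everything in
Corollary~\ref{C:square} except nonsingularity.

\subsection{Reduced lifted formulation}
Our argument also applies to the smaller system of~\cite[\S~2.2]{HS}, for which proofs were omitted there.
Let $t_k\geq w(k)$ be maximal such that the values $w(k),\dotsc,t_k$ all occur in $w$ at positions at most
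$\ck$.
The \demph{reduced lifted formulation} takes $g_k\in e_k+L_{\ck,t_k}$ and asks that $g_k\in F_{t_k}$.

\begin{corollary}
 Statements {\rm(1)} and {\rm(3)} of Theorem~\ref{T:main} hold for the reduced lifted formulation.
 Its solutions satisfy $\Edot(x)\in X_w\Fdot$, and if $\Edot(x)\in X^\circ_w\Fdot$ with $x$ in
 $\adot$-general position with $\Fdot$, then there is exactly one solution over $x$.
\end{corollary}

\begin{proof}
 The reduction deletes the variables $\alpha_{k,i}$ with $w(i)\leq t_k$ together with the equations matched to
 them, so (1) is unchanged.
 Lemma~\ref{L:split}(b) with $(a,t)=(\ck,t_k)$ gives the unique solution over $x$.

 If $t{+}1$ is not among $w(1),\dotsc,w(a)$, then $k\leq a$ and $w(k)\leq t$ imply $t_k\leq t$.
 The proof of Lemma~\ref{L:split}(a) therefore applies to such pairs $(a,t)$.
 These include the pairs $(\ck,t_k)$, which gives (3) once $L_k$ and $F_{w(k)}$ are replaced by $L_{\ck,t_k}$
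 and $F_{t_k}$.
 It also gives~\eqref{Eq:rank} for such pairs.
 For any other pair we have $r(a,t)=r(a,t{+}1)-1$, so~\eqref{Eq:rank} follows by descending induction on $t$.
\end{proof}

%
\section{Comparison with the original proof}\label{S:compare}

The proof in~\cite{HS} has two parts.
The first constructs the lift recursively, one block at a time.
It finds some coefficients of $g_k$ in a quotient $E_{a_j}/E_{a_{j-1}}$, corrects the result using the vectors
$g_i$ from earlier blocks, expands these again in the $e_i$, and follows the support and the uniqueness of the
coefficients through each step.
The second writes the numbers of equations, of Stiefel coordinates, and of lifting variables as three sums, and
transforms a combination of these sums into $\ell(w)$.

Here, each $g_k$ is the projection of $e_k$ to $E_\ck\cap F_{w(k)}$ along $L_k$.
It is obtained in one step, independently of the other $g_i$, and its support and uniqueness are part of this
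description.
The count needs no formula for any of the three numbers.
Lemma~\ref{L:split} and the paragraphs labeled (1) and (2) in the proof of Theorem~\ref{T:main} are all that
is required to replace both parts.

Two ingredients of Lemma~\ref{L:split} come from~\cite{HS}: the unitriangularity of~\eqref{Eq:g} and the use of
opposite flags in the quotients.
Applying the Jacobian criterion to a variety obtained by adding kernel vectors to a rank condition is also a
familiar technique.
It is used, for example, by Henrion, Naldi, and Safey El Din~\cite{HNS} for generic linear matrices.
For the lifted formulation, Lemma~\ref{L:split}(a) verifies the criterion with no genericity assumption on the
flag or on the solution.

\end{document}
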